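\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{theorema*}{Theorem A}
\newtheorem*{theoremb*}{Theorem B}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{An embedded bellows with curved creases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an embedded sphere in Euclidean 3-space, made of four analytic pieces of cones, that bends without stretching while its creases stay fixed in the material and its volume falls to zero. A second example is isometric to a polyhedron and changes its volume using only two curved folds. Thus the bellows theorem extends neither to piecewise smooth surfaces nor to curved-crease origami.
\end{abstract}

We call a closed surface \emph{creased} if it is glued from finitely many flat faces along straight or curved edges. A \emph{flex} is a continuous motion in which the faces bend without stretching and the edges stay where they were drawn. If the faces remain planar polygons, Sabitov's bellows theorem \cite{sabitov98,csw} says that the enclosed volume is constant. Whether this remains true when the faces may bend is the bellows problem for piecewise smooth surfaces (see Section \ref{sec:background}). We show that it does not.

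\begin{theorema*}
The creased sphere $\Lambda$ constructed in Section \ref{sec:global} has four faces and a flex $\phi_h$, $0\leq h\leq\frac12$, such that $\phi_h$ is an embedding for $h>0$ and the image of $\phi_0$ lies in a plane. In particular the enclosed volume is positive for $h>0$ and tends to zero with $h$.
\end{theorema*}

The image of $\Lambda$ is an oblique double cone of height $2h$ over a convex lens. Its two curved edges are seams, along which the metric carries curvature. For paper folding one wants the metric to be flat across every crease, and this can be arranged too.

\begin{theoremb*}
There is an embedded flexible polyhedron $P$, as close as we like to Steffen's, with the following property. Two of its edges can be erased and redrawn, on the same intrinsic surface, as analytic arcs with the same endpoints, so that the resulting creased sphere has a flex through embeddings whose volume is strictly monotone.
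\end{theoremb*}

These appear to be the first examples of either kind. In both, the bent faces are cones. Each is analytic up to its boundary except at its apex, which is one of two vertices of the surface. We make no claim about surfaces whose faces are also smooth at every vertex.

The design resembles that of Paul's immersed flat Klein bottle \cite{paul}. There, a symmetric construction from congruent tubes has unwanted self-intersections. It is repaired by trading a tube for a non-congruent one that fits inside, joined on by flat ``bridges'' in which half of the crease parameters are chosen and the other half are solved for. Our symmetric construction is Bricard's, whose two congruent halves force both self-intersections and zero volume. We trade one half for a non-congruent bridge. The unknown crease is now a curve, and the bridge has to fit its frame in a continuum of positions.

The argument has three steps.
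\begin{enumerate}
\item Section \ref{sec:bridges} describes how a bridge with one curved crease moves.
\item Section \ref{sec:partners} produces pairs of bridges whose frames move identically but which sweep out different volumes.
\item Section \ref{sec:global} glues such a pair together to get $\Lambda$, and inserts another pair into $P$.
\end{enumerate}
The main tool is Theorem \ref{thm:criterion}, which turns the matching of two motions into the equality of two measures. The embedding criteria we need are in Section \ref{sec:embedded}. Definitions and earlier work come first, in Sections \ref{sec:preliminaries} and \ref{sec:background}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Creased Surfaces}

A \emph{face} is a closed planar disc bounded by finitely many analytic arcs, its \emph{edges}, whose endpoints are its \emph{vertices}. A \emph{creased surface} is obtained from finitely many faces by identifying edges in pairs, preserving arc length. An edge is a \emph{fold} if its two faces fit together along it in the plane, and a \emph{seam} otherwise. If every edge is a fold, the metric is polyhedral.

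A \emph{realization} is a continuous map to $\R^3$ that restricts to an analytic isometric immersion on each closed face minus its vertices. A \emph{flex} is a continuous family of realizations of one creased surface. The volume enclosed by an embedded realization is $\frac13\int\langle x,n\rangle\,dA$, where $n$ is the outward normal.

\subsection{Lines in the Plane}

In Cartesian coordinates $(t,y)$ we identify the line $y=a+bt$ with the point $(a,b)$. The measure on lines that is invariant under rigid motions is
$$d\omega=(1+b^2)^{-3/2}\,da\,db.$$
The lines through a point form its \emph{pencil}. The pencil of $(t,0)$ is the straight line $a+bt=0$ in the $(a,b)$-plane.

\subsection{Steffen's Polyhedron}\label{sec:steffen}

We recall the structure of Steffen's flexible polyhedron; see \cite{av}, which includes a proof that it is embedded. Four vertices $A,B,C,D$ stay fixed, with
$$|AB|=11,\qquad |AC|=|BC|=|AD|=|BD|=12,\qquad |CD|=17.$$
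A fifth vertex $E$, with $|AE|=|BE|=10$, turns about the line $AB$. The surface consists of the triangles $ACD$ and $BCD$ and two \emph{crinkles}, which span the quadrilaterals $ACBE$ and $ADBE$. The first crinkle has two further vertices $A',B'$ and the six faces
$$CAB',\quad EAB',\qquad CB'A',\quad EB'A',\qquad CA'B,\quad EA'B.$$
It is part of a line-symmetric Bricard octahedron. That is, in every position there is a half-turn $H$ exchanging $A$ with $A'$, $B$ with $B'$, and $C$ with $E$. Also $|AB'|=5$. The polyhedron is embedded for an open interval of positions of $E$.

\section{Background}\label{sec:background}

Bricard \cite{bricard} classified the flexible octahedra, none of which is embedded, and Connelly \cite{connelly77} found the first embedded flexible polyhedron. Gluing a piece to a congruent copy of itself remains a standard source of examples \cite{ag}. Sabitov proved that the volume of a flexible polyhedron is constant by showing that it is a root of a polynomial determined by the edge lengths \cite{sabitov98,csw}. The statement fails for polyhedra in spheres, even embedded ones \cite{gaifullin}.

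The algebraic proof says nothing about curved faces, and the corresponding question for smooth and piecewise smooth surfaces is associated with Sabitov; see the survey \cite{sabitov11}. It is essential that the creases be fixed. If they may travel through the material, then polyhedra can be inflated isometrically \cite{bleecker,pak}. For curved folding, Honda and Koiso \cite{hk} show that a pillow box cannot be flattened with its crease pattern kept unless its topology changes.

The work closest to ours is Connelly's on suspensions, that is, double cones over a closed curve \cite{connelly74,connelly78}; see also \cite{ac}. He studied the total angle that the curve subtends at the axis as a function of the distance between the two apexes. He showed that this distance cannot vary if the curve winds around the axis, and that a polyhedral suspension in which it varies has zero volume. We use the same angle function, and Theorem A shows that the second conclusion fails for piecewise analytic curves. The bending of cones with fixed rulings is classical (see \cite{irt} for a modern account), as is the Crofton formula for metrics whose geodesics are straight lines \cite{busemann}. We prove the versions we need. What is new is their combination in Section \ref{sec:partners} and the resulting surfaces.

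\section{Bridges}\label{sec:bridges}

A \emph{frame} consists of a segment $C_0C_1$ in the plane, its \emph{chord}, and two points $N,S$ off the line $\ell_0$ of the chord, its \emph{poles}. We allow $N=S$, and we write $|NS|=2c$. For a line $\ell$, let $\lambda(\ell)$ be minus the product of the signed distances from $N$ and $S$ to $\ell$. Thus $\lambda(\ell)>0$ exactly when $\ell$ separates the poles. Put $\lambda_0=\lambda(\ell_0)\neq0$.

Choose coordinates $(t,y)$ in which the chord is $[0,T]\times\{0\}$. A \emph{crease} $\gamma$ is the graph of an analytic function $y$ on $[0,T]$ with $y(0)=y(T)=0$. We always take $y$ so small in $\mathcal C^1$ that no tangent line passes through a pole and no ray from a pole meets $\gamma$ twice. The segments from $N$ to $\gamma$ then sweep out a face, and so do those from $S$. The \emph{bridge} $\mathcal B(\gamma)$ consists of these two faces glued along $\gamma$. It is a disc bounded by the four segments $NC_0$, $C_0S$, $SC_1$, $C_1N$.

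Two cases will be used. If $\lambda_0>0$, the two faces tile the planar quadrilateral $NC_0SC_1$, and $\gamma$ is a fold. If $N=S$, the bridge is the double of one face along the seam $\gamma$, and the two copies of the pole are distinct points of it.

Call a number $k$ \emph{admissible} for $\gamma$ if $0<k/\lambda(\ell)<1$ for every line $\ell$ tangent to the graph of $\tau y$ for some $0\leq\tau\leq1$. Since $\lambda\leq c^2$, we may then set
$$c_k=\sqrt{c^2-k}>0,\qquad \mu=k/c_k^2.$$

For the next computation, use coordinates $X=(X_1,X_2)$ in which $N=(-c,0)$ and $S=(c,0)$. The line through $X$ with unit direction $v$ has
$$\lambda=c^2v_2^2-p^2,\qquad p=X_1v_2-X_2v_1.$$
Write $\hat X=(X,1)$ and $\hat v=(v,0)$, and consider the quadratic form
$$q(x_1,x_2,x_3)=-\mu x_1^2+x_2^2+kx_3^2$$
with its associated bilinear form. Lagrange's identity and $k=\mu c_k^2$ give
\begin{equation}\label{eq:gram}
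G:=q(\hat X)q(\hat v)-q(\hat X,\hat v)^2=-\mu p^2-\mu kv_1^2+kv_2^2=\mu(\lambda-k).
\end{equation}
This is positive on the tangent lines of $\gamma$ when $k$ is admissible. So is $q(\hat v)$: this is clear if $k<0$, and if $k>0$ then $c_k^2\,q(\hat v)=c^2v_2^2-k\geq\lambda-k$. Hence $q(\hat X)>0$ along $\gamma$.

\begin{lemma}\label{lem:fold}
Let $k$ be admissible, and let $X(s)$ be the arc length parametrization of $\gamma$ starting at $C_0$. Define a curve $\Gamma$ in cylindrical coordinates by
\begin{equation}\label{eq:curve}
r^2=q(\hat X),\qquad z=\frac{cX_1}{c_k},\qquad \theta'=\frac{\sqrt G}{r^2},\quad\theta(0)=0.
\end{equation}
The cones over $\Gamma$ from $N_k=(0,0,-c_k)$ and $S_k=(0,0,c_k)$ form a realization of $\mathcal B(\gamma)$. Up to congruence, $\Gamma$ is the only $\mathcal C^1$ unit speed curve whose distances from two points $2c_k$ apart are $|X-N|$ and $|X-S|$.
\end{lemma}

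\begin{proof}
Since $c^2/c_k^2-\mu=1$, we have
$$r^2+(z\pm c_k)^2=(X_1\pm c)^2+X_2^2.$$
So $|\Gamma-N_k|=|X-N|$ and $|\Gamma-S_k|=|X-S|$. With $v=X'$ we have $rr'=q(\hat X,\hat v)$, and therefore
$$|\Gamma'|^2=\frac{q(\hat X,\hat v)^2+G}{r^2}+z'^2=q(\hat v)+\frac{c^2v_1^2}{c_k^2}=1.$$
The first fundamental form of $(u,s)\mapsto N_k+u(\Gamma(s)-N_k)$ depends only on $|\Gamma-N_k|$ and $|\Gamma'|$. It therefore equals that of $(u,s)\mapsto N+u(X(s)-N)$, and likewise for $S$.

For uniqueness, the two distances determine $r$ and $z$, and the speed then determines $|\theta'|$, which never vanishes.
\end{proof}

We attach two numbers to this realization, its \emph{span} and its \emph{volume}:
\begin{equation}\label{eq:span}
\Theta_k(\gamma)=\int_\gamma d\theta,\qquad
W_k(\gamma)=\frac{c_k}{3}\int_\gamma r^2\,d\theta=\frac13\int_\gamma\sqrt{k(\lambda-k)}\,ds.
\end{equation}
The position of the boundary of the bridge depends only on $k$ and the span. Up to sign, $W_k$ is the contribution of the bridge to $\frac13\int\langle x,n\rangle\,dA$ when the origin is the midpoint of the poles.

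\section{Partner Creases}\label{sec:partners}

Two creases on the same frame are \emph{partners} if they have the same span for every $k$ admissible for both. Their bridges can then be exchanged, or glued to each other, throughout a motion.

\subsection{A Formula for the Span}

Call a crease \emph{convex} if $y''$ never vanishes. For such a crease, let $\Omega(\gamma)$ be the set of lines tangent to the graphs of $\tau y$, $0\leq\tau\leq1$. It is parametrized by
\begin{equation}\label{eq:param}
(\tau,t)\longmapsto(a,b)=\tau\bigl(y-ty',\,y'\bigr).
\end{equation}
This map is injective for $\tau>0$, because a line other than $\ell_0$ is tangent to at most one of these graphs, and at only one point. Its Jacobian has absolute value $\tau|yy''|$. Thus $\Omega(\gamma)$ is a closed disc, bounded by the curve of tangent lines of $\gamma$ and by two segments that start at $\ell_0$ and run along the pencils of $C_0$ and $C_1$.

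\begin{lemma}\label{lem:crofton}
If $\gamma$ is convex and $k$ is admissible, then
$$\Theta_k(\gamma)=\Theta_k(C_0C_1)-\mu k\int_{\Omega(\gamma)}\bigl(\mu(\lambda-k)\bigr)^{-3/2}\,d\omega.$$
\end{lemma}

\begin{proof}
Return to the coordinates $(t,y)$, so that $\hat X=(t,y,1)$. The determinant of $q$ is still $-\mu k$. We have $\Theta_k=\int_0^T F(t,y,y')\,dt$, where
$$F(t,y,b)=\frac{\sqrt Q}{q(\hat X)},\qquad Q=q(\hat X)q(\hat v)-q(\hat X,\hat v)^2,\qquad \hat v=(1,b,0).$$
By (\ref{eq:gram}), $Q=\mu(\lambda-k)(1+b^2)$.

This integral is the $q$-length of the curve $x=\hat X/\sqrt{q(\hat X)}$ on the quadric $q=1$. A straight segment corresponds to an arc of a central plane section, which satisfies $x''=-x$ when parametrized by $q$-length. Variations tangent to the quadric are $q$-orthogonal to $x$, so straight segments are extremals. The Euler--Lagrange expression of $F$ thus vanishes when $y''=0$, which means that
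$$F_y-\frac{d}{dt}F_b=-F_{bb}\,y''.$$

As a binary form in the first two entries of $\hat v$, $Q$ has determinant $q(\hat X)\det q$. This is the Schur complement identity in the basis $e_1,e_2,\hat X$. For any binary form $Q$ of determinant $\Delta$, the second derivative of $\sqrt{Q(1,b)}$ is $\Delta Q^{-3/2}$. Hence
$$F_{bb}=-\mu k\,\bigl(\mu(\lambda-k)\bigr)^{-3/2}(1+b^2)^{-3/2},$$
which depends only on the tangent line.

Now differentiate along the family $\tau y$. Since $yy''\leq0$,
$$\Theta_k(\gamma)-\Theta_k(C_0C_1)=\int_0^1\!\!\int_0^T F_{bb}\;\tau|yy''|\,dt\,d\tau,$$
and the substitution (\ref{eq:param}) finishes the proof.
\end{proof}

Let $\nu_\gamma$ be the measure on $\R$ obtained by restricting $\omega$ to $\Omega(\gamma)$ and pushing it forward by $\lambda$.

\begin{theorem}\label{thm:criterion}
Two convex creases with a common admissible $k$ are partners if and only if their measures $\nu_\gamma$ are equal.
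\end{theorem}

\begin{proof}
Sufficiency is immediate from Lemma \ref{lem:crofton}. Conversely, let $\nu$ be the difference of the measures of two partners. Then $\int|\lambda-k|^{-3/2}\,d\nu=0$ on an open interval of $k$. Differentiating in $k$ shows that $|\lambda-k|^{-3/2}\nu$ annihilates every polynomial in $|\lambda-k|^{-1}$. Since $\lambda-k$ has constant sign on the compact support of $\nu$, the Weierstrass theorem gives $\nu=0$.
\end{proof}

\subsection{Generating Partners}

Let $\lambda_a,\lambda_b$ denote the partial derivatives of $\lambda$ at $\ell_0=(0,0)$. If $N=(t_N,y_N)$ and $S=(t_S,y_S)$, then
$$\lambda(a,b)=-\frac{(y_N-a-bt_N)(y_S-a-bt_S)}{1+b^2},$$
and so
\begin{equation}\label{eq:derivatives}
\lambda_a=y_N+y_S,\qquad \lambda_b=t_Ny_S+t_Sy_N.
\end{equation}
We call the frame \emph{transverse} if $\lambda_b-t\lambda_a\neq0$ for all $t\in[0,T]$. This says that the pencil of each point of the chord crosses the level curve of $\lambda$ at $\ell_0$.

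\begin{theorem}\label{thm:partners}
On a transverse frame there are, for all small $\epsilon>0$, convex partners $\gamma_+$ and $\gamma_-$ on opposite sides of the chord. They are the graphs of $y_\pm=\epsilon Y_\pm(\epsilon,t)$, where $Y_\pm$ is analytic up to and including $\epsilon=0$, and $\pm Y_\pm(0,t)>0$ for $0<t<T$.
\end{theorem}

\begin{proof}
Since $d\lambda\neq0$ at $\ell_0$, there are analytic coordinates $(\lambda,\psi)$ near $\ell_0$ in which $d\omega=d\lambda\,d\psi$. To get them, take any second coordinate and integrate the density of $\omega$ with respect to it. By transversality, the pencils of $C_0$ and $C_1$ are graphs $\psi=\psi_0(\lambda)$ and $\psi=\psi_1(\lambda)$. They meet at $\ell_0$ with different slopes. So
$$\xi=\frac{\psi_1(\lambda)-\psi_0(\lambda)}{2},\qquad \eta=\psi-\frac{\psi_0(\lambda)+\psi_1(\lambda)}{2}$$
are analytic coordinates centered at $\ell_0$. The two pencils are $\eta=-\xi$ and $\eta=\xi$, and the reflection $\eta\mapsto-\eta$ preserves both $\lambda$ and $\omega$.

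Choose any analytic function $f$ on $[-1,1]$ with $f''>0$, $f(\pm1)=1$ and $f'(\pm1)=\pm1$, for instance $f(u)=(1+u^2)/2$. Consider the two curves of lines
$$(\xi,\eta)=\epsilon\bigl(u,\pm f(u)\bigr),\qquad -1\leq u\leq1.$$
Each is tangent to one of the two pencils at one end, and to the other at the other end. We claim that their envelopes are the required creases.

Write one of the curves as $(a(u),b(u))$. Its envelope is
$$t=-a'/b',\qquad y=a+bt,$$
and along it $dy=b\,dt$. The functions $a/\epsilon$ and $b/\epsilon$ are analytic in $(\epsilon,u)$. At $\epsilon=0$ they equal $L^{-1}(u,\pm f(u))$, where $L$ is the derivative of $(a,b)\mapsto(\xi,\eta)$ at $\ell_0$.

The slope $m(t)$ of the vector $L(-t,1)$ is a fractional linear function of $t$. By transversality it is finite on $[0,T]$, and $m(0)=-1$, $m(T)=1$. So $m$ is a diffeomorphism of $[0,T]$ onto $[-1,1]$. It follows that, at $\epsilon=0$, the derivative $(a/\epsilon,b/\epsilon)'$ is a nonzero multiple of $(-t,1)$ with $t=m^{-1}(\pm f'(u))$. Hence $b'/\epsilon$ and $t'$ do not vanish at $\epsilon=0$, nor for small $\epsilon$.

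The envelope is therefore the graph of a function $\epsilon Y(\epsilon,t)$, with $Y$ analytic and $Y_{tt}=b'/(\epsilon t')\neq0$. Tangency to the two pencils says that its endpoints are exactly $C_0$ and $C_1$. So each envelope is a convex crease.

The sets $\Omega$ of the two creases are small discs with the same boundaries as the regions
$$|\xi|\leq\pm\eta\leq\epsilon f(\xi/\epsilon),$$
so they equal these regions. The reflection $\eta\mapsto-\eta$ exchanges them, and by Theorem \ref{thm:criterion} the creases are partners. Finally, the two regions lie in opposite angles formed by the pencils, so the coordinate $a$ has opposite signs in their interiors. That sign is the sign of $y$, and we label the creases accordingly.
\end{proof}

Thus one crease can be chosen with the freedom of a function, and the other is obtained from it by a reflection in the space of lines. This reflection is not in general induced by a motion of the plane, and it need not preserve the volume.

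\begin{lemma}\label{lem:volume}
Let $K$ be a compact interval on which $0<k/\lambda_0<1$, and put $\alpha=\int_0^T(Y_+-Y_-)(0,t)\,dt>0$. As $\epsilon\to0$,
$$W_k(\gamma_+)-W_k(\gamma_-)=\frac{\epsilon\alpha\lambda_a}{3}\,\frac{k}{\sqrt{k(\lambda_0-k)}}+O(\epsilon^2)$$
in $\mathcal C^1(K)$. If $\lambda_a\neq0$, this difference is strictly monotone on $K$ for small $\epsilon$.
\end{lemma}

\begin{proof}
All of $K$ is admissible for small $\epsilon$, and both volumes are analytic in $(\epsilon,k)$. Along the graph of $y=\epsilon Y$ we have $ds=(1+O(\epsilon^2))\,dt$ and
$$\lambda-\lambda_0=\lambda_a(y-ty')+\lambda_by'+O(\epsilon^2).$$
Since $y$ vanishes at both ends, the integral of the right side is $2\lambda_a\int y\,dt+O(\epsilon^2)$. Expanding (\ref{eq:span}) to first order gives the formula. The function of $k$ in it is $\pm\sqrt{k/(\lambda_0-k)}$, whose derivative does not vanish.
\end{proof}

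\section{Embedded Realizations}\label{sec:embedded}

We need one criterion for each of the two surfaces. When $N=S$ we have $c=0$ and $\mu=-1$. Writing $k=-h^2$, the formulas (\ref{eq:curve}) become
\begin{equation}\label{eq:planar}
r^2=|X|^2-h^2,\qquad z=0,\qquad r^2\theta'=\sqrt{-\lambda-h^2}.
\end{equation}
The crease stays in the plane $z=0$, and the poles are at heights $\mp h$. These formulas also give a realization when $h=0$.

\begin{lemma}\label{lem:lens}
Take a transverse frame with $N=S$, and let $h_0^2<-\lambda_0$. For small $\epsilon$ and all $0\leq h\leq h_0$, the curves $\Gamma_\pm$ realizing the partners $\gamma_\pm$ together form a simple closed convex curve.
\end{lemma}

\begin{proof}
Both curves start at the same point. Since the creases are partners, they also end at the same point for $h>0$, and for $h=0$ by continuity.

Orient the plane of the frame so that $X\times X'>0$ along the chord, and hence along both creases. A unit speed plane curve $Z$ with signed curvature $\kappa_Z$ satisfies $(\frac12|Z|^2)''=1-\kappa_Z\,Z\times Z'$. Since $|\Gamma|^2-|X|^2$ is constant, (\ref{eq:planar}) gives
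$$\kappa_\Gamma\sqrt{-\lambda-h^2}=\kappa_X\sqrt{-\lambda}.$$
So $\Gamma_+$ and $\Gamma_-$ have nonvanishing curvatures of opposite signs, while the chord is realized by a straight segment. As $\epsilon\to0$, both curves tend to that segment in $\mathcal C^1$, uniformly in $h$. They are therefore graphs over the segment joining their common endpoints, one strictly concave and the other strictly convex.
\end{proof}

\begin{lemma}\label{lem:stable}
For every compact continuous family of embedded polyhedra with the same triangulation, there is a $\sigma>0$ with the following property. If $P$ is in the family and $g:P\to\R^3$ is continuous, with $g-\mathrm{id}$ being $\sigma$-Lipschitz on each face, then $g$ is injective.
\end{lemma}

\begin{proof}
The inverse of a piecewise linear embedding of a finite complex is Lipschitz. So the intrinsic distance on a given $P$ satisfies $d_P(x,x')\leq M|x-x'|$ for some $M$. Then
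$$|g(x)-g(x')|\geq|x-x'|-\sigma\,d_P(x,x')\geq(1-\sigma M)|x-x'|.$$
Applied to the piecewise linear maps from $P$ to nearby members of the family, this estimate also shows that $M$ can be taken locally constant. By compactness it can be taken uniform, and any $\sigma<1/M$ works.
\end{proof}

\section{Global Construction}\label{sec:global}

Consider the frame with chord from $(0,0)$ to $(1,0)$ and $N=S=(-1,-1)$. Here $\lambda_0=-1$, and (\ref{eq:derivatives}) gives $\lambda_b-t\lambda_a=2+2t$, so the frame is transverse. Let $\gamma_\pm$ be the partners from Theorem \ref{thm:partners}, with $\epsilon$ so small that Lemma \ref{lem:lens} applies with $h_0=\frac12$. We define $\Lambda$ by gluing $\mathcal B(\gamma_+)$ to $\mathcal B(\gamma_-)$ along their four boundary segments. It is a sphere with four faces, four vertices, four straight edges and two curved ones.

\begin{proof}[Proof of Theorem A]
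Realize both bridges by (\ref{eq:planar}). The curves $\Gamma_\pm$ have the same endpoints, so the two realizations agree on the boundary segments. They define a flex $\phi_h$ of $\Lambda$, which is analytic in $h$.

By Lemma \ref{lem:lens}, $\Gamma_+\cup\Gamma_-$ bounds a convex region $D_h$ in the plane $z=0$. For $h>0$, the map $\phi_h$ parametrizes the two cones over $\partial D_h$ with apexes $(0,0,\pm h)$. It is injective, because the height of a point determines which cone it lies on and how far along a ruling it lies, and the point then determines the ruling. The enclosed volume is $\frac23h\operatorname{area}(D_h)$. This is positive for $h>0$ and tends to zero with $h$. The image of $\phi_0$ lies in the plane $z=0$.
\end{proof}

For the second surface we use the notation of Section \ref{sec:steffen}. The half-turn $H$ matches the two faces on the edge $AB'$ with the two faces on the edge $A'B$. We will replace these edges by partners.

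\begin{proof}[Proof of Theorem B]
We first choose $P$. Take a compact interval of embedded positions of Steffen's polyhedron on which $|CE|$ has nonzero derivative and the tetrahedron $AB'CE$ is nondegenerate. This is possible because $|CE|$ is a nonconstant analytic function, and the tetrahedron degenerates for only two of its values.

Move $C$ slightly, so that $|BC|=12$ and $|AC|=12+\delta$ with $\delta>0$. Keep $A,B,D,E$ and the second crinkle as they were. Let $B'$ be the point near its old position with
$$|B'A|=5,\qquad |B'C|=|BE|,\qquad |B'E|=|BC|.$$
It exists by nondegeneracy. There is a half-turn $H$, near the old one, that exchanges $C$ with $E$ and $B$ with $B'$. Put $A'=H(A)$. By symmetry all edges of the new crinkle have constant length, so we have a flexible polyhedron $P$. For small $\delta$ it is embedded by Lemma \ref{lem:stable}, and $|CE|$ still has nonzero derivative.

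Next, unfold the faces $CAB'$ and $EAB'$ along their common edge. This gives a frame with $(N,S,C_0,C_1)=(C,E,A,B')$ and $\lambda_0>0$. When $\delta=0$ the frame is a parallelogram, with
$$t_N=6.9,\qquad t_S=-1.9,\qquad y_N=-y_S\neq0.$$
By (\ref{eq:derivatives}), $\lambda_a=0$ and $\lambda_b\neq0$ there, so the frame is transverse, and it remains so for small $\delta$. The triangle $CAB'$ is obtuse at $B'$, so lengthening $AC$ strictly decreases $|y_N|$, while $y_S$ is unchanged. Hence $\lambda_a\neq0$ for small $\delta>0$. Fix such a $\delta$.

If $\beta\in(0,\pi)$ is the exterior dihedral angle along $AB'$, then in space $|CE|^2=4c^2-4\lambda_0\sin^2(\beta/2)$. So $k=c^2-|CE|^2/4$ is a parameter for the flex, and it ranges over a compact interval $K\subset(0,\lambda_0)$. By the uniqueness in Lemma \ref{lem:fold}, there is an isometry $I_k$ of $\R^3$, continuous in $k$, that takes the realization of $\mathcal B(C_0C_1)$ to the two faces on $AB'$. Then $HI_k$ takes it to the two faces on $A'B$, with $C_0\mapsto A'$ and $C_1\mapsto B$.

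Let $\gamma_\pm$ be partners on this frame. Let $\rho$ be the rotation about the line $CE$ through the angle $\Theta_k(\gamma_\pm)-\Theta_k(C_0C_1)$, in the sense in which $I_k$ carries increasing $\theta$. We make three changes to the first crinkle.
\begin{itemize}
\item Replace the faces on $AB'$ by the image under $I_k$ of the realization of $\mathcal B(\gamma_+)$. Its crease runs from $A$ to $\rho(B')$.
\item Rotate the two faces on $B'A'$ by $\rho$.
\item Replace the faces on $A'B$ by the image under $\rho HI_k$ of the realization of $\mathcal B(\gamma_-)$. Its crease runs from $\rho(A')$ to $\rho H\rho(B')$.
\end{itemize}
Since $H$ reverses the line $CE$, we have $\rho H\rho=H$, so the last crease ends at $B$. The pieces therefore fit each other and the unchanged remainder of $P$. Both bridges are isometric to the unfolded quadrilateral. So we have a flex of the intrinsic surface of $P$, with two edges redrawn as $\gamma_+$ and $\gamma_-$.

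To see that the flex is embedded, compare it with $P$ by the map $g$ that matches points with the same cone coordinates $(u,t)$ on the four bent faces, equals $\rho$ on the two rotated faces, and is the identity elsewhere. On a bent face, $g-\mathrm{id}$ is $u$ times the difference between the new crease and the old edge. This difference tends to zero in $\mathcal C^1$ as $\epsilon\to0$, and $\rho$ tends to the identity, both uniformly on $K$. So the Lipschitz constant of $g-\mathrm{id}$ on each face tends to zero, and Lemma \ref{lem:stable} applies.

Finally, compute volumes from the midpoint of $CE$. The rotated faces contribute the same amount as before. Along the path $A,B',A',B$, the angle about the line $CE$ runs in opposite directions on the first and last edges, because $H$ reverses it. The two bridges therefore contribute with opposite signs, as did the two straight bridges they replace. The new volume is
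$$\operatorname{vol}(P)\pm\bigl(W_k(\gamma_+)-W_k(\gamma_-)\bigr).$$
The first term is constant by the bellows theorem for polyhedra. Since $\lambda_a\neq0$, the second is strictly monotone for small $\epsilon$ by Lemma \ref{lem:volume}.
\end{proof}

The face $ACD$ stays rigid during this flex. Attaching small rigid handles to it gives examples of every genus.

\end{document}
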